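# Relative Serre duality for Hecke categories from the big cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** The left and right adjoints of parabolic induction between Hecke categories differ by the relative full twist. This was conjectured by Gorsky, Hogancamp, Mellit and Nakagane, and proved by Ho and Li for Weyl groups and by Sandvik for finite Coxeter groups. We give a short direct proof. The Hecke stack of a Levi subgroup admits an *open* embedding $j$ into the Hecke stack of the group. Up to convolution with invertible objects, parabolic induction is both $j_!$ and $j_*$. The duality is then the identity $j^!=j^*$.

## 1. Introduction

Let $G$ be a connected reductive group over $\overline{\mathbb F}_q$. Fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$, and let $L\supset T$ be the Levi subgroup of $P$. Let $W_L\subset W$ be the Weyl groups, with longest elements $w_L$ and $w_0$.

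The Hecke category $\mathsf H_G$ is the monoidal stable $\infty$-category $\mathrm{Ch}^b(\mathrm{SBim}_W)$ of bounded complexes of Soergel bimodules. Parabolic induction is the fully faithful monoidal functor $\iota:\mathsf H_L\to\mathsf H_G$. It has a left adjoint $\iota^{\mathsf L}$ and a right adjoint $\iota^{\mathsf R}$. Write $\Delta_w$ and $\nabla_w$ for the Rouquier complexes of the positive and negative lifts of $w\in W$ to the braid group. The relative full twist is
$$\mathrm{FT}_{G,L}=\mathrm{FT}_L^{-1}\star \mathrm{FT}_G=\Delta_{w_L}^{-2}\star\Delta_{w_0}^{2}.$$

**Theorem 1** (Ho–Li [HL2]). *There is an equivalence of functors of $\infty$-categories*
$$\iota^{\mathsf R}\simeq\iota^{\mathsf L}(\mathrm{FT}_{G,L}\star-).$$

### Previous work

The prototype is the description of the Serre functor of category $\mathcal O$ by Beilinson–Bezrukavnikov–Mirković [BBM] and Mazorchuk–Stroppel [MS]. Gorsky, Hogancamp, Mellit and Nakagane proved the duality for $S_r\times S_1^{n-r}\subset S_n$ and conjectured it for all finite Coxeter groups [GHMN, Conjecture 1.8]. C. Li proved the dihedral case [Li].

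The proof of Ho and Li has four steps.

1. An argument with generators and the Bruhat order shows that $\mathrm{FT}_G$ carries $\ker\iota^{\mathsf R}$ onto $\ker\iota^{\mathsf L}$.
2. They construct a morphism $\mathrm{FT}_G\to\mathbf 1$ and analyse its cone.
3. Rigidity shows that the adjoints are module functors. With a recollement triangle, this settles the case $L=T$.
4. Ind-completion and the adjoint functor theorem give a further right adjoint of $\iota^{\mathsf R}$. Rigidity and transitivity then reduce the general case to $L=T$.

Sandvik [Sa] proved the conjecture for all finite Coxeter groups and very general realizations, at the level of triangulated categories. His proof adapts the strategy of Ho and Li but avoids step 4. It uses the recollement formalism of [ARV], a proof of rigidity, and the linearity of pullback and pushforward functors over the parabolic subcategory. A version over more general coefficient rings, based on semiorthogonal decompositions, appears in [Gen, Theorem 2.8.3].

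### What is new

The contribution of this paper is the proof. Put
$$u=w_0w_L .$$
We identify the open substack $B\backslash BuP/B$ of $B\backslash G/B$ with the Hecke stack of $L$. If $j$ is its inclusion, one base change computation gives, up to a common shift,
$$\Delta_u\star\iota(-)\simeq j_!,\qquad \nabla_u\star\iota(-)\simeq j_* .$$
The right adjoint of $j_!$ is the left adjoint of $j_*$, and $\nabla_u^{-1}\star\Delta_u\simeq\mathrm{FT}_{G,L}$. The theorem follows.

This treats all $L$ at once and uses none of steps 1–4. It involves no generators, cones, Bruhat order, rigidity or ind-completion. It also gives a formula, (4) below, for each of the two adjoints. The idea of passing between the closed and open cells by a long intertwining functor goes back at least to [BBM].

Section 2 recalls the setting, and Section 3 is the complete proof. Section 4 is a supplement, not needed for Theorem 1. It translates the argument into Soergel bimodules, where it applies to every finite Coxeter group.

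## 2. The setting

We use the same geometric model as [HL2]. For a stack $\mathcal Y$, let $D(\mathcal Y)$ be the $\infty$-category of constructible graded sheaves of [HL1]. Write $[1]$ for the cohomological shift, $\langle1\rangle$ for the grading shift, and $\Bbbk$ for the constant sheaf $\overline{\mathbb Q}_\ell$. Put $B_L=B\cap L$ and
$$\mathcal X_G=B\backslash G/B,\qquad \mathcal X_P=B\backslash P/B,\qquad \mathcal X_L=B_L\backslash L/B_L .$$

By [HL1], $\mathsf H_G\simeq D(\mathcal X_G)$ as monoidal categories. The product is $K\star K'=m_!\pi^*(K\boxtimes K')$, where
$$\mathcal X_G\times\mathcal X_G\xleftarrow{\ \pi\ }\widetilde{\mathcal X}=B\backslash (G\times^BG)/B\xrightarrow{\ m\ }\mathcal X_G .$$
The projection $\pi$ is smooth and the multiplication $m$ is proper.

Parabolic induction is $\iota=q_!p^*$. Here $p:\mathcal X_P\to\mathcal X_L$ is induced by $P\to L$, and $q:\mathcal X_P\to\mathcal X_G$ is the closed embedding. If $i_w:\mathcal X_w=B\backslash BwB/B\to\mathcal X_G$ is the inclusion, then
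$$\Delta_w=i_{w!}\Bbbk[\ell(w)]\langle\ell(w)\rangle,\qquad \nabla_w=i_{w*}\Bbbk[\ell(w)]\langle\ell(w)\rangle .$$

Besides the usual adjunctions, we use three standard facts.

**(F1) The big cell** [Bo, 14.21]. Let $N^-$ be the unipotent radical of the parabolic subgroup opposite to $P$ with respect to $L$. Then multiplication $N^-\times P\to G$ is an open embedding.

**(F2) Künneth formula and smooth base change.** Let $f,g$ be locally closed embeddings, and let $?$ be either $!$ or $*$. Then $f_?(-)\boxtimes g_?(-)\simeq(f\times g)_?(-\boxtimes-)$, and $f_?$ commutes with smooth pullback.

For $\ell$-adic sheaves this is classical; see [De] and [SGA5, III.1.6] for the Künneth formula for $*$. It passes to graded sheaves because forgetting the grading is conservative and compatible with the sheaf operations [HL1].

**(F3) Braid relations** [Ro], [BBM, §2.2]. If $\ell(xy)=\ell(x)+\ell(y)$, then $\Delta_x\star\Delta_y\simeq\Delta_{xy}$. Each $\Delta_x$ is invertible, with inverse $\nabla_{x^{-1}}$.

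## 3. Proof of Theorem 1

We first rewrite the relative full twist. With $w'=w_0w_Lw_0$ we have
$$w_0=w_L\,u^{-1}=u^{-1}w'=w'u .$$
Lengths add in any factorization of $w_0$ into two factors. So (F3) gives, omitting $\star$,
$$\Delta_{w_0}^2\simeq(\Delta_{w_L}\Delta_{u^{-1}})(\Delta_{w'}\Delta_u)\simeq\Delta_{w_L}\Delta_{w_0}\Delta_u\simeq\Delta_{w_L}^2\Delta_{u^{-1}}\Delta_u .$$
Hence
$$\mathrm{FT}_{G,L}\simeq\Delta_{u^{-1}}\star\Delta_u\simeq\nabla_u^{-1}\star\Delta_u. \tag{1}$$

Now let $\mathcal Y=B\backslash(BuB\times^BP)/B$. It fits into the Cartesian square
$$
\begin{array}{ccc}
\mathcal Y&\xrightarrow{\quad k\quad}&\widetilde{\mathcal X}\\[2pt]
{\scriptstyle\pi'}\big\downarrow&&\big\downarrow{\scriptstyle\pi}\\[2pt]
\mathcal X_u\times\mathcal X_P&\xrightarrow{\ i_u\times q\ }&\mathcal X_G\times\mathcal X_G .
\end{array}\tag{2}
$$
Define
$$j=m\circ k:\mathcal Y\to\mathcal X_G,\qquad r=p\circ\mathrm{pr}_2\circ\pi':\mathcal Y\to\mathcal X_L .$$

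**Lemma 2.** *The map $j$ is an open embedding, and $r$ is an isomorphism.*

*Proof.* Let $\dot u\in N_G(T)$ represent $u$. The element $w_0$ exchanges positive and negative roots. The element $w_L$ does the same for the roots of $L$, and it permutes the roots of $N^-$. Therefore
$$\dot u^{-1}B\dot u=N^-B_L,\qquad\text{and so}\qquad BuB=\dot uN^-B .$$
By (F1), this identifies $BuB\times^BP$ with $N^-\times P$. Multiplication becomes the open embedding $(v,h)\mapsto\dot uvh$ into $G$. Dividing by $B\times B$ shows that $j$ is an open embedding.

The stack $\mathcal Y$ is the quotient of $BuB\times P/B$ by $B\times B$, acting by
$$(b_1,b_2)\cdot(g,hB)=(b_1gb_2^{-1},\,b_2hB).$$
The action on $BuB$ is transitive. Projection to $b_2$ identifies the stabilizer of $\dot u$ with
$$\dot u^{-1}B\dot u\cap B=N^-B_L\cap B=B_L ,$$
where the last equality holds scheme-theoretically by (F1). Thus $\mathcal Y=B_L\backslash(P/B)$, and $r$ is induced by the $B_L$-equivariant isomorphism $P/B\to L/B_L$. ∎

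In particular, $\phi=r^*[\ell(u)]\langle\ell(u)\rangle$ is an equivalence $\mathsf H_L\to D(\mathcal Y)$.

**Lemma 3.** *There are equivalences of functors $\mathsf H_L\to\mathsf H_G$*
$$\Delta_u\star\iota(-)\simeq j_!\,\phi,\qquad\nabla_u\star\iota(-)\simeq j_*\,\phi. \tag{3}$$

*Proof.* Let $?$ be $!$ or $*$. Since $m$ and $q$ are proper, $m_!=m_?$ and $q_!=q_?$. Applying (F2) to the square (2) gives, naturally in $X\in\mathsf H_L$,
$$
\begin{aligned}
(i_{u?}\Bbbk)\star\iota X
&= m_?\,\pi^*(i_{u?}\Bbbk\boxtimes q_?p^*X)\\
&\simeq m_?\,\pi^*(i_u\times q)_?(\Bbbk\boxtimes p^*X)\\
&\simeq m_?\,k_?\,\pi'^*(\Bbbk\boxtimes p^*X)\\
&\simeq j_?\,r^*X .
\end{aligned}
$$
Now shift by $[\ell(u)]\langle\ell(u)\rangle$. ∎

*Proof of Theorem 1.* Take right adjoints in the first equivalence of (3) and left adjoints in the second. Since $j$ is an open embedding, $j^!=j^*$, so
$$\iota^{\mathsf R}(\Delta_u^{-1}\star-)\;\simeq\;\phi^{-1}j^*\;\simeq\;\iota^{\mathsf L}(\nabla_u^{-1}\star-). \tag{4}$$
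Precomposing with $\Delta_u\star-$ and using (1), we get
$$\iota^{\mathsf R}\simeq\iota^{\mathsf L}(\nabla_u^{-1}\star\Delta_u\star-)\simeq\iota^{\mathsf L}(\mathrm{FT}_{G,L}\star-).\qquad∎$$

## 4. Supplement: the argument without sheaves

Let $(W,S)$ be any finite Coxeter system and let $I\subset S$. Fix a reflection faithful representation of $W$ over an infinite field of characteristic not $2$. Examples are the real reflection representation and, for a Weyl group, $X_*(T)\otimes\mathbb C$.

Let $\iota:\mathsf H_I\to\mathsf H$ be the inclusion $\mathrm{Ch}^b(\mathrm{SBim}_{W_I})\subset\mathrm{Ch}^b(\mathrm{SBim}_W)$. Let $w_I$ be the longest element of $W_I$, and put $u=w_0w_I$ and $F=\Delta_{w_I}^{-2}\star\Delta_{w_0}^2$. Fact (F3) holds by [Ro], so (1) holds for $F$.

Write $\langle\cdots\rangle$ for the full subcategory generated under cones and both shifts. Write $\mathrm{Hom}^\bullet$ for morphisms of all bidegrees in the homotopy category. Two standard facts replace the geometry.

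**(F4) Orthogonality** [LW, Theorem 1.1]. If $x\ne y$, then $\mathrm{Hom}^\bullet(\Delta_x,\nabla_y)=0$.

**(F5) Triangularity.** Let $B_x$ be the indecomposable Soergel bimodule of $x\in W$. For every lower set $Z$ in the Bruhat order,
$$\mathsf H_Z:=\langle B_x:x\in Z\rangle=\langle\Delta_x:x\in Z\rangle=\langle\nabla_x:x\in Z\rangle .$$
For each $w$ there is a morphism $\Delta_w\to\nabla_w$ with cone in $\mathsf H_{<w}$.

To see (F5), let $B_{\underline w}$ be the Bott–Samelson bimodule of a reduced word for $w$. It is the first term of $\Delta_w$ and the last term of $\nabla_w$, which gives maps $\Delta_w\to B_{\underline w}\to\nabla_w$. All other terms of these complexes come from proper subwords. By Soergel's classification [So], those terms lie in $\mathsf H_{<w}$, and so does a complement of $B_w$ in $B_{\underline w}$. Both claims follow, the first by induction on length.

These facts also give the two adjoints of $\iota$. Indeed, $\mathsf H$ is generated by $\iota\mathsf H_I=\mathsf H_{W_I}$ and the objects $\nabla_w$ with $w\notin W_I$, which are right orthogonal to it. The same holds with the objects $\Delta_w$, which are left orthogonal to it.

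**Theorem 4** (cf. [Sa]). *In this setting, $\iota^{\mathsf R}\simeq\iota^{\mathsf L}(F\star-)$.*

*Proof.* Consider the fully faithful functors $a=\Delta_u\star\iota(-)$ and $b=\nabla_u\star\iota(-)$, which play the roles of $j_!$ and $j_*$. By (1), it suffices to identify the right adjoint $a^{\mathsf R}=\iota^{\mathsf R}(\Delta_u^{-1}\star-)$ with the left adjoint $b^{\mathsf L}=\iota^{\mathsf L}(\nabla_u^{-1}\star-)$.

Multiplication by $w_0$ reverses the Bruhat order, so the complement $Z$ of $uW_I=w_0W_I$ is a lower set. (This set is also used in [HL2].) For $x\in W_I$ we have $\ell(ux)=\ell(u)+\ell(x)$. Hence $a\Delta_x\simeq\Delta_{ux}$ and $b\nabla_x\simeq\nabla_{ux}$.

*Both $a^{\mathsf R}$ and $b^{\mathsf L}$ vanish on $\mathsf H_Z$.* Let $N\in\mathsf H_Z$ and $x\in W_I$. By (F4) and (F5),
$$\mathrm{Hom}^\bullet(\Delta_x,a^{\mathsf R}N)=\mathrm{Hom}^\bullet(\Delta_{ux},N)=0,\qquad
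\mathrm{Hom}^\bullet(b^{\mathsf L}N,\nabla_x)=\mathrm{Hom}^\bullet(N,\nabla_{ux})=0 .$$
The $\Delta_x$ generate $\mathsf H_I$, as do the $\nabla_x$, so the claim follows.

*The map $\theta:a\to b$ induced by $\Delta_u\to\nabla_u$ has all its cones in $\mathsf H_Z$.* The cone of $\Delta_u\to\nabla_u$ lies in $\mathsf H_{<u}\subset\mathsf H_Z$. So it suffices to show $\Delta_y\star\Delta_s\in\mathsf H_Z$ for $y\in Z$ and $s\in I$. Note that $ys\in Z$. If $ys>y$, the product is $\Delta_{ys}$. Otherwise it maps to $\Delta_y\star\nabla_s\simeq\Delta_{ys}$ with cone in $\langle\Delta_y\rangle$.

Now $\theta$ and the two counits give natural transformations
$$b^{\mathsf L}\longleftarrow b^{\mathsf L}a\,a^{\mathsf R}\xrightarrow{\ \theta\ }b^{\mathsf L}b\,a^{\mathsf R}\longrightarrow a^{\mathsf R}.$$
The right arrow is an equivalence because $b$ is fully faithful. The middle arrow is an equivalence by the two claims. The left arrow is an equivalence on the image of $a$, because $a$ is fully faithful. It is also an equivalence on $\mathsf H_Z$, where both sides vanish. These two subcategories together contain every $\Delta_w\langle n\rangle$, so it is an equivalence on all of $\mathsf H$. ∎

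**Remark.** The remaining assertions of the conjecture, as stated in [Sa, Conjecture 1.1], follow at once. Exchanging the left and right actions on bimodules reverses $\star$, commutes with $\iota$, and sends $\Delta_w$ to $\Delta_{w^{-1}}$. It therefore fixes $F\simeq\Delta_{u^{-1}}\star\Delta_u$, and so $\iota^{\mathsf R}\simeq\iota^{\mathsf L}(-\star F)$ as well. Taking right adjoints in $\iota^{\mathsf L}(F\star-)\simeq\iota^{\mathsf L}(-\star F)$ gives $F^{-1}\star\iota(-)\simeq\iota(-)\star F^{-1}$. Thus $F$ commutes naturally with the objects of $\mathsf H_I$.
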